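\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bi}{\boldsymbol{i}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\cb}{\mathrm{cb}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
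\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\setlist[enumerate]{label=(\roman*),font=\normalfont}

\begin{document}

\title{Separation of variables for multiple operator integrals\\ without a norm condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A multiple operator integral (MOI) is often defined by writing its symbol as an integral of elementary tensors.
The result is known not to depend on the decomposition if the norms of the tensors are integrable.
We remove this condition.
In an arbitrary von Neumann algebra, and for projection valued measures on standard Borel spaces, it is enough that the defining weak integral exist for all arguments in the algebra.
We also determine exactly when two decompositions give the same MOI.
For triple operator integrals, separation of variables then reaches the whole extended Haagerup tensor product, isometrically.
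For four or more variables it does not, and we find the sharp order of the loss.
No separability is assumed.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $H$ be a complex Hilbert space and $\cM \subseteq B(H)$ be a von Neumann algebra with center $\cZ$.
Fix $k \geq 1$, put $m = k+1$, and let $P_j \colon \sF_j \to \cM$ be a projection valued measure on a measurable space $(\Om_j,\sF_j)$ for $1 \leq j \leq m$.
We write $(\Om,\sF)$ for the product space and $P = P_1 \otimes \cdots \otimes P_m$ for the tensor product of the $P_j$.
A \textbf{multiple operator integral} (MOI) with \textbf{symbol} $\varphi \colon \Om \to \C$ is an interpretation of the expression
\[
\int \cdots \int \varphi(\om_1,\ldots,\om_m)\,P_1(d\om_1)\,b_1\cdots b_k\,P_m(d\om_m), \qquad b_1,\ldots,b_k \in \cM.
\]
The method of separation of variables starts from an identity
\begin{equation}\label{eq.dec}
\varphi(\om_1,\ldots,\om_m) = \int_{\Sigma}\varphi_1(\om_1,\sigma)\cdots\varphi_m(\om_m,\sigma)\,\rho(d\sigma)
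\end{equation}
and takes the MOI to be the weak integral
\begin{equation}\label{eq.op}
\int_{\Sigma}P_1(\varphi_1(\cdot,\sigma))\,b_1\cdots b_k\,P_m(\varphi_m(\cdot,\sigma))\,\rho(d\sigma),
\end{equation}
where $P_j(f) = \int f\,dP_j$.
The method was developed by V.~V.~Peller \cite{pellerMOI} and by N.~A.~Azamov, A.~L.~Carey, P.~G.~Dodds, and F.~A.~Sukochev \cite{ACDS}.
For arbitrary $H$, E.~A.~Nikitopoulos \cite{nik} proved that \eqref{eq.op} is a weak$^*$ integral in $\cM$ that depends on neither the decomposition nor the representation of $\cM$, provided that
\begin{equation}\label{eq.IPD}
\overline{\int_{\Sigma}}\,\prod_{j=1}^m\|\varphi_j(\cdot,\sigma)\|_{L^{\infty}(P_j)}\,\rho(d\sigma) < \infty.
\end{equation}
Here the bar denotes the upper integral.
Such decompositions are called \textbf{integral projective}.

For $k=1$ and separable $H$, Peller \cite{pellerHankel} showed that every Schur multiplier has an integral projective decomposition.
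For general $k$ and separable $H$, K.~Juschenko, I.~G.~Todorov, and L.~Turowska \cite{JTT} and C.~Coine \cite{coine} identified the symbols of completely bounded MOIs with the extended Haagerup tensor product of the spaces $L^{\infty}(P_j)$.
It was asked in \cite{JTT} whether all these symbols have integral projective decompositions.
The sharp Schatten class estimates of A.~B.~Aleksandrov and Peller \cite{AP} show that they do not when $k \geq 2$.
However, \eqref{eq.IPD} is far stronger than the existence of \eqref{eq.op}, and this raises three questions.
\begin{enumerate}[label=(Q.\arabic*),leftmargin=3\parindent]
\item Is \eqref{eq.op} independent of the decomposition as soon as it exists for all $b_1,\ldots,b_k \in \cM$?
\item Which changes of $\varphi$ leave the MOI on $\cM$ unchanged?
\item Which symbols does separation of variables reach once \eqref{eq.IPD} is dropped?
\end{enumerate}
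We answer them as follows.
\begin{enumerate}[label=(A.\arabic*),leftmargin=3\parindent]
\item Yes, if the $\Om_j$ are standard Borel spaces or if $\cZ$ is atomic.
When both conditions fail, there is a counterexample.
\item Under either condition, exactly the changes on a null set for the product of the $P_j$ \emph{over the center} of $\cM$.
\item In a factor of type II or III, or after an infinite amplification of $H$, it reaches exactly the Haagerup tensor product if $k \leq 2$.
It reaches strictly less if $k \geq 3$ and the spaces $L^{\infty}(P_j)$ are infinite dimensional.
\end{enumerate}

\subsection{Main results on well-definition and symbols}

We allow the functions $\varphi_j$ to be operator valued, so that one theorem covers the definitions of both \cite{nik} and \cite{JTT}.
Section \ref{sec.opfun} explains the notation $P_j(f)$ for such functions.
Throughout, an operator $b \in B(H)$ acts on $H \otimes K$ as $b \otimes 1$.

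\begin{defi}[Decompositions]\label{def.dec}
A \textbf{decomposition} $D$ consists of a $\sigma$-finite measure space $(\Sigma,\sH,\rho)$, separable Hilbert spaces $K_0,\ldots,K_m$ with $K_0=K_m=\C$, and measurable functions $\varphi_j \colon \Om_j \times \Sigma \to B(K_j;K_{j-1})$ such that each $\varphi_j(\cdot,\sigma)$ is $P_j$-essentially bounded.
It is \textbf{scalar} if every $K_j$ is $\C$, and it is a \textbf{series} if $\rho$ is counting measure on a countable set.
For $b \in B(H)^k$ and $\om \in \Om$, write
\[
a_j(\sigma) = P_j(\varphi_j(\cdot,\sigma)), \quad F_b(\sigma) = a_1(\sigma)\,b_1\cdots b_k\,a_m(\sigma), \quad \Pi(\om,\sigma) = \varphi_1(\om_1,\sigma)\cdots\varphi_m(\om_m,\sigma).
\]
The \textbf{symbol} of $D$ is $\varphi_D(\om) = \int_{\Sigma}\Pi(\om,\cdot)\,d\rho$, defined wherever this integral converges absolutely.
We say that $D$ \textbf{converges on} $\cM$ if
\begin{equation}\label{eq.conv}
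\int_{\Sigma}|\la F_b(\sigma)\xi,\eta\ra|\,\rho(d\sigma) < \infty \qquad \text{for all } b \in \cM^k \text{ and } \xi,\eta \in H.
\end{equation}
We write $\|D\|_{\cM}$ for the supremum of these integrals over contractions $b_j \in \cM$ and unit vectors $\xi,\eta$.
\end{defi}

Condition \eqref{eq.conv} is necessary for \eqref{eq.op} to exist as a Gel'fand--Pettis integral in the weak operator topology for all $b \in \cM^k$.
Next, we define the relevant null sets.

\begin{defi}[Central products]
A \textbf{central product} of $P_1,\ldots,P_m$ is a function on measurable rectangles of the form
\[
\nu(G_1\times\cdots\times G_m) = \lambda\big(E_1(P_1(G_1))\cdots E_m(P_m(G_m))\big),
\]
where $\lambda$ is a positive normal functional on $\cZ$ and the $E_j \colon \cM \to \cZ$ are positive normal $\cZ$-linear maps.
Suppose that every central product extends to a measure on $\sF$.
We then say that a statement holds \textbf{centrally almost everywhere} if it holds $\nu$-almost everywhere for every central product $\nu$.
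\end{defi}

\begin{thm}[Well-definition without a norm condition]\label{thm.main}
Let $D$ and $D'$ be decompositions that converge on $\cM$.
\begin{enumerate}
\item We have $\|D\|_{\cM}<\infty$, and $F_b \colon \Sigma \to \cM$ is Gel'fand--Pettis integrable in the weak$^*$ topology for every $b \in \cM^k$.
The $k$-linear map $I_D[b] = \int_{\Sigma}F_b\,d\rho$ has norm at most $\|D\|_{\cM}$ and is weak$^*$ continuous in each argument.
Convergence on $\cM$, the number $\|D\|_{\cM}$, and the map $I_D$ do not depend on the representation of $\cM$.\label{item.basic}
\item Suppose that every central product extends to a measure.
Then $\int_{\Sigma}|\Pi(\om,\cdot)|\,d\rho \leq \|D\|_{\cM}$ centrally almost everywhere, and\label{item.iff}
\[
I_D = I_{D'} \text{ on } \cM^k \iff \varphi_D = \varphi_{D'} \text{ centrally almost everywhere.}
\]
\item If the $\Om_j$ are standard Borel spaces, then \ref{item.iff} applies.
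In particular, $I_D=I_{D'}$ whenever $\varphi_D=\varphi_{D'}$ on a rectangle $G_1\times\cdots\times G_m$ with $P_j(G_j)=1$ for all $j$.\label{item.Borel}
\item If $\cZ$ is atomic, then \ref{item.iff} applies for arbitrary measurable spaces $\Om_j$.
In particular, $I_D=I_{D'}$ whenever $\varphi_D=\varphi_{D'}$ $P$-almost everywhere.\label{item.atomic}
\end{enumerate}
\end{thm}
\begin{proof}
See Proposition \ref{prop.basic} for \ref{item.basic}, Section \ref{sec.welldef} for \ref{item.iff}, and Lemma \ref{lem.countadd} for \ref{item.Borel} and \ref{item.atomic}.
\end{proof}

This contains the well-definition theorem of \cite{nik} for every $\cM$ and all measurable spaces.
Indeed, integral projective decompositions converge on the factor $B(H)$, so we may apply \ref{item.atomic} to $B(H)$ and \ref{item.basic} to $\cM$.
In Section \ref{sec.examples}, we show that the hypotheses of \ref{item.Borel} and \ref{item.atomic} cannot be dropped.

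We turn to (Q.3).
We say that $D$ \textbf{converges completely} if it converges on $B(H\otimes\ell^2)$ with respect to the measures $P_j\otimes 1$, and we write $\|D\|_{\cb} = \|D\|_{B(H\otimes\ell^2)}$.
Complete convergence implies convergence on $B(H)$, hence on $\cM$.
If $\cM$ is a factor of type II or III, then it is equivalent to convergence on $\cM$, and $\|D\|_{\cb}=\|D\|_{\cM}$ (Corollary \ref{cor.rep}).
For $\varphi \in L^{\infty}(P)$, define
\begin{align*}
\|\varphi\|_{\mathrm{s}} &= \inf\big\{\|D\|_{\cb} : D \text{ is scalar and converges completely, and } \varphi_D=\varphi \ P\text{-a.e.}\big\},\\
\|\varphi\|_{\mathrm{h}} &= \inf\Big\{\prod_{j=1}^m\sup_{\om_j}\|A_j(\om_j)\| : \varphi(\om) = A_1(\om_1)\cdots A_m(\om_m) \ P\text{-a.e.}\Big\}.
\end{align*}
Here the $A_j \colon \Om_j \to B(K_j;K_{j-1})$ are measurable, the $K_j$ are as in Definition \ref{def.dec}, and $\inf\emptyset=\infty$.
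Thus $\|\cdot\|_{\mathrm{h}}$ is the norm of the \textbf{Haagerup tensor product} in the sense of \cite{AP}.
For separable $H$, this is the extended Haagerup tensor product of \cite{JTT}.

\begin{thm}[Symbols of convergent decompositions]\label{thm.symbols}
The following hold for arbitrary $H$ and $P_1,\ldots,P_m$.
\begin{enumerate}
\item If $D$ converges completely, then $\|\varphi_D\|_{\mathrm{h}} \leq \|D\|_{\cb}$.\label{item.nec}
\item If $k \leq 2$, then $\|\varphi\|_{\mathrm{s}} = \|\varphi\|_{\mathrm{h}}$ for all $\varphi \in L^{\infty}(P)$, and series suffice in the definition of $\|\varphi\|_{\mathrm{s}}$.\label{item.three}
\item If $k \geq 2$, each $\Om_j$ has $n$ points, and each point is measurable with nonzero $P_j$-measure, then\label{item.rate}
\[
3^{-m/2}\,12^{1-k}\,n^{(k-2)/2} \leq \sup_{\varphi\neq 0}\frac{\|\varphi\|_{\mathrm{s}}}{\|\varphi\|_{\mathrm{h}}} \leq n^{(k-2)/2}.
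\]
\end{enumerate}
Suppose now that every $L^{\infty}(P_j)$ is infinite dimensional.
\begin{enumerate}
\setcounter{enumi}{3}
\item If $k \geq 2$, then some $\varphi$ with $\|\varphi\|_{\mathrm{s}}\leq 1$ has no integral projective decomposition.\label{item.larger}
\item If $k \geq 3$, then some $\varphi$ with $\|\varphi\|_{\mathrm{h}}\leq 1$ is not $P$-a.e.\ equal to the symbol of any scalar decomposition that converges on a factor containing the ranges of the $P_j$.
In particular, $\|\varphi\|_{\mathrm{s}}=\infty$.\label{item.four}
\end{enumerate}
\end{thm}
\begin{proof}
Section \ref{sec.nec} proves \ref{item.nec}.
Section \ref{sec.series} proves \ref{item.three} and the upper bound in \ref{item.rate}.
Section \ref{sec.lower} proves the rest.
\end{proof}

Taking $\Sigma$ to be a point, we see from \ref{item.nec} that the symbols of completely convergent operator valued decompositions form exactly the Haagerup tensor product for every $k$.
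For scalar decompositions, the question of \cite{JTT} acquires a positive answer for $k=2$ once \eqref{eq.IPD} is replaced by the existence of the integral, and the answer remains negative for $k\geq 3$.

We do not give an intrinsic description of the symbols with $\|\varphi\|_{\mathrm{s}}<\infty$ when $k \geq 3$.
Also, the noncommutative $L^p$ estimates of \cite{nik} do not extend in their full range to the larger class.
By \ref{item.three}, the counterexamples in Section 4 of \cite{AP} for $k=2$ belong to it.

\subsection{Discussion of the arguments}

In \cite{ACDS,nik}, well-definition is checked for finite rank $b_j$ and extended by continuity.
Our hypothesis concerns only $b_j \in \cM$, and $\cM$ may contain no nonzero finite rank operator.
The main step is therefore to enlarge the algebra on which $D$ converges.
We show that, in a suitable representation, convergence on $\cM$ forces convergence on the type I algebra $\cZ'$ with the same constant (Theorem \ref{thm.transfer} and Corollary \ref{cor.rep}).
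The algebra $\cZ'$ has many operators of rank one over $\cZ$, and evaluating $I_D$ at them integrates $\varphi_D$ against central products.
That the center governs such questions is known from the theory of elementary operators; please see the work of A.~Chatterjee with A.~M.~Sinclair \cite{ChSi} and R.~R.~Smith \cite{ChSm}, and that of B.~Magajna \cite{magajna}.
Theorem \ref{thm.transfer} is a counterpart of their isometry theorems for the multilinear quantity $\|D\|_{\cM}$.

For separable $H$, Theorem \ref{thm.symbols}\ref{item.nec} follows the pattern of the factorization theorems in \cite{spronk,JTT,coine}.
For general $H$, the additional problem is to make the spaces $K_j$ separable, which is not possible for all completely bounded Schur multipliers (Example \ref{ex.diagonal}).
We solve it by finding a dyadic martingale inside any non-separable factorization.
This is in the spirit of the theorems that forbid unconditional expansions of the identity of $L^1$; please see \cite{KKW}.
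We obtain measurability from a minimal factorization, as is done for $k=1$ in \cite{AP2}.

The lower bounds use random tensors, a method that goes back in this subject to N.~Th.~Varopoulos \cite{var}.
The failure of the trilinear Grothendieck inequality is well known (Section 20 of \cite{pisier}), and the new ingredient in \ref{item.larger} is \ref{item.three}.
Item \ref{item.four} is a different obstruction, which first appears with four variables.

\section{Background}

\subsection{Operator valued functions}\label{sec.opfun}

Inner products are linear in the first argument.
For $\zeta \in H$, write $\mu_{j,\zeta} = \la P_j(\cdot)\zeta,\zeta\ra$.
A set in $\sF_j$ is $P_j$-null if and only if it is null for every $\mu_{j,\zeta}$.
Since elementary tensors are total, a set in $\sF$ is $P$-null if and only if it is null for every $\mu_{1,\zeta_1}\otimes\cdots\otimes\mu_{m,\zeta_m}$.

Let $K$ and $L$ be separable Hilbert spaces.
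A function with values in $B(K;L)$ is \textbf{measurable} if its matrix coefficients are.
Norms, adjoints, and products of measurable functions are measurable.
We identify $B(\C;K)$ with $K$.
If $f \colon \Om_j \to B(K;L)$ is measurable and essentially bounded, then $P_j(f) \colon H\otimes K \to H\otimes L$ is the operator with matrix entries $P_j(\la f(\cdot)y,y'\ra)$.
When $H$ is written as a direct sum of spaces $L^2(\mu_{j,\zeta})$, this operator is pointwise multiplication by $f$.
Hence
\begin{equation}\label{eq.isom}
\|P_j(f)\| = \|f\|_{L^{\infty}(P_j)} \quad\text{and}\quad \|P_j(f)(\zeta\otimes y)\|^2 = \int_{\Om_j}\|f(\cdot)y\|^2\,d\mu_{j,\zeta}.
\end{equation}
The operator $P_j(f)$ intertwines the actions of $\cM'$.
Consequently, $F_b(\sigma) \in \cM$ for $b \in \cM^k$.

\subsection{Von Neumann algebras and completely bounded maps}

We use the following standard facts; please see Chapters III and V of \cite{takesaki} and \cite{dixmier}.

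\begin{thm}[Facts about von Neumann algebras]\label{thm.vN}
Let $\cM$ be a von Neumann algebra.
\begin{enumerate}
\item The predual $\cM_*$ is weakly sequentially complete.
Thus a pointwise limit of a sequence of normal functionals is normal.\label{item.wsc}
\item If $p,q \in \cM$ are projections, $p$ has central support $1$, and $q \neq 0$, then $p$ and $q$ have equivalent nonzero subprojections.\label{item.comp}
\item If $\cM$ has no type I summand, then every projection in $\cM$ is the sum of two equivalent orthogonal projections.\label{item.half}
\item If $\cM$ is of type I, then it has a faithful normal representation with abelian commutant.
In that representation, $\cM=\cZ'$.\label{item.typeI}
\end{enumerate}
\end{thm}

A $k$-linear map on a $C^*$-algebra is \textbf{completely contractive} if its amplifications to $n\times n$ matrices, formed by the rule of matrix multiplication, are all contractive.

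\begin{thm}[Christensen--Sinclair \cite{CS}]\label{thm.CS}
If $\mathcal{A}$ is a $C^*$-algebra and $T \colon \mathcal{A}^k \to B(H)$ is completely contractive, then
$T[b] = V_1\pi_1(b_1)V_2\cdots\pi_k(b_k)V_{k+1}$
for some $*$-representations $\pi_j$ of $\mathcal{A}$ and some contractions $V_j$.
\end{thm}

\section{Convergent decompositions}

\subsection{Measurability and weak\texorpdfstring{$^*$}{*} integrability}

A map from a measurable space to a Hilbert space is \textbf{strongly measurable} if it is a pointwise limit of measurable simple maps.
Equivalently, it is Borel measurable and has separable range.
This class is closed under sums and sequential pointwise limits.
The first lemma is standard.

\begin{lem}[Strong measurability]\label{lem.meas}
\leavevmode
\begin{enumerate}
\item Let $(X,\mu)$ be a finite measure space, $S$ be a measurable space, and $K$ be a separable Hilbert space.
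If $f \colon X\times S \to K$ is measurable and $f(\cdot,s) \in L^2(\mu;K)$ for all $s$, then $s \mapsto f(\cdot,s) \in L^2(\mu;K)$ is strongly measurable.\label{item.sections}
\item If $D$ is a decomposition and $x \colon \Sigma \to H\otimes K_j$ is strongly measurable, then so is $a_jx$.
The analogous statement holds for $a_j^*$.\label{item.products}
\end{enumerate}
\end{lem}
\begin{proof}
\ref{item.sections} The function $f$ remains measurable when the $\sigma$-algebra of $X$ is replaced by a suitable countably generated one.
Hence the sections $f(\cdot,s)$ lie in a separable subspace.
Their distance from any fixed element is measurable in $s$ by Tonelli's theorem.

\ref{item.products} For constant $x=\zeta\otimes y$, use \ref{item.sections} and the isometry $L^2(\mu_{j,\zeta};K_{j-1}) \to H\otimes K_{j-1}$ extending $f \mapsto P_j(f)\zeta$.
Since each $a_j(\sigma)$ is bounded, sums and pointwise limits give the claim for constant, then simple, and then general $x$.
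\end{proof}

In particular, the integrand in \eqref{eq.conv} is measurable.
The function $\sigma \mapsto \|a_j(\sigma)\|$ need not be, as pointed out in \cite{nik}.
The next lemma removes this difficulty.
We call $D$ \textbf{localized} if $\Sigma$ is the increasing union of sets $\Sigma_n$ of finite measure such that $\|\varphi_j\| \leq n$ on $\Om_j\times\Sigma_n$ for all $j$.

\begin{lem}[Localization]\label{lem.local}
Any decomposition can be made localized by setting each $\varphi_j$ equal to zero on a measurable set $B_j \subseteq \Om_j\times\Sigma$ with the following properties.
\begin{enumerate}
\item For $P_j$-almost every $\om_j$, the section $\{\sigma : (\om_j,\sigma) \in B_j\}$ is $\rho$-null.
\item For each $b \in B(H)^k$ and $\xi \in H$, the function $F_b(\cdot)\xi$ changes only on a $\rho$-null set.
\end{enumerate}
\end{lem}
\begin{proof}
The functions $\sigma \mapsto \|\varphi_j(\cdot,\sigma)\|_{L^{\infty}(\mu_{j,\zeta})}$, $\zeta \in H$, are measurable.
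Since $\rho$ is $\sigma$-finite, there are countably many of them whose supremum $g_j$ dominates each of the others almost everywhere.
The function $g_j$ is measurable, and $g_j(\sigma) \leq \|a_j(\sigma)\|<\infty$.
Put $B_j = \{(\om_j,\sigma) : \|\varphi_j(\om_j,\sigma)\|>g_j(\sigma)\}$.
The modified functions satisfy $\|\varphi_j\|\leq g_j$, so the new decomposition is localized.

The set $B_j$ is $(\mu_{j,\zeta}\otimes\rho)$-null for every $\zeta$, and Fubini's theorem gives (i).
By \eqref{eq.isom}, each function $a_j(\cdot)(\zeta\otimes y)$ changes only on a null set.
Any separable subspace of $H\otimes K_j$ lies in the closed span of countably many elementary tensors.
Hence $a_jx$ changes only on a null set whenever $x$ is strongly measurable.
Now (ii) follows by induction from Lemma \ref{lem.meas}\ref{item.products}.
\end{proof}

Localization does not change any integral in \eqref{eq.conv}, and it does not change the symbol on some rectangle whose sides have full measure.
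We shall therefore assume that $D$ is localized whenever this is convenient.

\begin{prop}[Weak$^*$ integrability and continuity]\label{prop.basic}
Theorem \ref{thm.main}\ref{item.basic} holds.
\end{prop}
\begin{proof}
The map $(b,\xi,\eta) \mapsto \la F_b(\cdot)\xi,\eta\ra \in L^1(\rho)$ is linear or conjugate linear in each variable.
It has closed graph in each variable because it is continuous for each fixed $\sigma$.
The closed graph theorem and the principle of uniform boundedness give $\|D\|_{\cM}<\infty$.

Every $\psi \in \cM_*$ has the form $\sum_n\la\,\cdot\,\xi_n,\eta_n\ra$ with $\sum_n\|\xi_n\|\|\eta_n\|$ arbitrarily close to $\|\psi\|$.
Thus $\psi\circ F_b$ is measurable, and
\[
\|D\|_{\cM} = \sup\Big\{\int_{\Sigma}|\psi\circ F_b|\,d\rho : \psi \in \cM_*,\ b \in \cM^k,\ \|\psi\|\leq 1,\ \|b_j\|\leq 1\Big\}.
\]
For $S \in \sH$, the functional $\psi \mapsto \int_S\psi\circ F_b\,d\rho$ is therefore an element of $(\cM_*)^*=\cM$.
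This proves integrability and the norm bound.
A $*$-isomorphism $\pi$ of von Neumann algebras is normal and carries $F_b(\sigma)$ to the integrand formed from the $\pi\circ P_j$ and $\pi(b_j)$.
Independence of the representation follows.

Finally, fix $\xi$, $\eta$, and all arguments except $b_j$.
Put $x = a_{j+1}b_{j+1}\cdots b_ka_m\xi$ and $y = a_j^*b_{j-1}^*\cdots b_1^*a_1^*\eta$.
These maps are strongly measurable and bounded on $\Sigma_n$.
Hence
\[
b_j \mapsto \int_{\Sigma_n}\la F_b\xi,\eta\ra\,d\rho = \la b_jx,y\ra_{L^2(\Sigma_n;H\otimes K_j)}
\]
is a normal functional.
By Theorem \ref{thm.vN}\ref{item.wsc}, so is its pointwise limit $b_j \mapsto \la I_D[b]\xi,\eta\ra$.
Since $I_D$ is bounded and vector functionals span a dense subspace of $\cM_*$, the map $I_D$ is weak$^*$ continuous in $b_j$.
\end{proof}

\subsection{Passage to the commutant of the center}

We begin with finitely many projections.

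\begin{lem}\label{lem.finite}
Suppose that $\cM$ has no type I summand.
For each $j$, let $(p_{j,i})_i$ be a finite orthogonal family of projections in $\cM$.
Given contractions $b_1,\ldots,b_k \in \cZ'$ and $\xi,\eta \in H$, there are contractions $b_1',\ldots,b_k' \in \cM$ and vectors $\xi',\eta'$ such that $\|\xi'\|\leq\|\xi\|$, $\|\eta'\|\leq\|\eta\|$, and
\begin{equation}\label{eq.simulate}
\la p_{1,i_1}b_1\cdots b_kp_{m,i_m}\xi,\eta\ra = \la p_{1,i_1}b_1'\cdots b_k'p_{m,i_m}\xi',\eta'\ra \qquad\text{for all } i_1,\ldots,i_m.
\end{equation}
\end{lem}
\begin{proof}
The central supports of the $p_{j,i}$ generate a finite Boolean algebra.
Its atoms commute with the $b_j$, and the conclusion passes to direct sums.
We may therefore assume that each $p_{j,i}$ is zero or has central support $1$.

Define finite dimensional subspaces $L_m = \sum_i\C\,p_{m,i}\xi$ and $L_j = \sum_ip_{j,i}b_jL_{j+1}$ for $j \leq k$.
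The projection $Q_j$ onto $L_j$ commutes with every $p_{j,i}$, and $p_{j,i}\zeta = p_{j,i}Q_j\zeta$ for $\zeta \in b_jL_{j+1}$.
Hence the left side of \eqref{eq.simulate} is unchanged if we replace $b_j$, $\xi$, and $\eta$ by $Q_jb_j|_{L_{j+1}}$, $Q_m\xi$, and $Q_1\eta$.
Choose an orthonormal basis $\mathcal{E}_j$ of $L_j$ each of whose vectors lies in the range of some $p_{j,i}$.

Repeated use of Theorem \ref{thm.vN}\ref{item.comp} gives a nonzero projection that is subequivalent to every nonzero $p_{j,i}$.
Halving it repeatedly, we obtain a nonzero projection $q \in \cM$ and elements $v_{j,e} \in \cM$, $e \in \mathcal{E}_j$, such that
\[
v_{j,e}^*v_{j,e'} = \delta_{e,e'}\,q, \qquad p_{j,i}v_{j,e} = v_{j,e} \text{ if } p_{j,i}e=e.
\]
Put
\[
b_j' = \sum_{e \in \mathcal{E}_j,\ e' \in \mathcal{E}_{j+1}}\la b_je',e\ra\,v_{j,e}v_{j+1,e'}^* \in \cM.
\]
This is the product of a contractive row, a contractive scalar matrix, and a contractive column, so $\|b_j'\|\leq 1$.
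Fix a unit vector $\zeta_0 \in qH$, and define isometries $W_j \colon L_j \to H$ by $W_je = v_{j,e}\zeta_0$.
Then $p_{j,i}W_j = W_jp_{j,i}|_{L_j}$ and $b_j'W_{j+1} = W_jQ_jb_j|_{L_{j+1}}$.
Thus \eqref{eq.simulate} holds with $\xi' = W_mQ_m\xi$ and $\eta' = W_1Q_1\eta$.
\end{proof}

To apply the lemma, we must discretize $D$.
The operators $b_j'$ will depend on the discretization, so the error has to be uniform over all contractions.
We achieve this by treating the variables from right to left.

\begin{thm}[Transfer of convergence]\label{thm.transfer}
If $\cM$ has no type I summand and $D$ converges on $\cM$, then $D$ converges on $\cZ'$ and $\|D\|_{\cZ'} = \|D\|_{\cM}$.
\end{thm}
\begin{proof}
We need only show that $\|D\|_{\cZ'}\leq\|D\|_{\cM}$.
By monotone convergence, it suffices to do so for the restriction of $D$ to each $\Sigma_n$.
After rescaling, we may thus assume that $\rho(\Sigma)=1$ and $\|\varphi_j\|\leq 1$.
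Fix contractions $b_j \in \cZ'$, unit vectors $\xi,\eta$, and $\e>0$.
Put $x_j = a_jb_j\cdots b_ka_m\xi$.

For $j=m,m-1,\ldots,1$, we choose disjoint sets $G_{j,1},\ldots,G_{j,N_j} \in \sF_j$ and points $\om_{j,i} \in G_{j,i}$, and we write
\[
p_{j,i} = P_j(G_{j,i}), \quad q_j = \sum_ip_{j,i}, \quad c_{j,i}(\sigma) = \varphi_j(\om_{j,i},\sigma), \quad \tilde{a}_j(\sigma) = \sum_ip_{j,i}\otimes c_{j,i}(\sigma).
\]
Suppose that the choices have been made for the indices greater than $j$.
There are $R_j = N_{j+1}\cdots N_m$ functions $y_{\bi} = c_{j+1,i_{j+1}}\cdots c_{m,i_m} \colon \Sigma \to K_j$.
(For $j=m$, take $R_m=1$ and $y=1$.)
By Lemma \ref{lem.meas}\ref{item.sections}, each map
\[
\Om_j \ni \om_j \mapsto \varphi_j(\om_j,\cdot)\,y_{\bi}(\cdot) \in L^2(\rho;K_{j-1})
\]
is strongly measurable.
Hence $\Om_j$ has a countable partition into nonempty measurable sets on each of which all these maps oscillate by at most $\e/R_j$.
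By dominated convergence, we may keep finitely many of these sets $G_{j,i}$ so that
\begin{equation}\label{eq.cut}
\int_{\Sigma}\|(1-q_j)x_j\|\,d\rho \leq \e.
\end{equation}
Choose the points $\om_{j,i}$ arbitrarily.
By \eqref{eq.isom} and Tonelli's theorem,
\begin{equation}\label{eq.osc}
\int_{\Sigma}\|(q_ja_j-\tilde{a}_j)(\zeta\otimes y_{\bi})\|^2\,d\rho \leq (\e/R_j)^2\|\zeta\|^2 \qquad \text{for all } \zeta \in H \text{ and all } \bi.
\end{equation}

Let $F^q$ and $\tilde{F}$ be the integrands obtained by replacing each $a_j$ by $q_ja_j$ and by $\tilde{a}_j$, respectively.
All these factors are contractions.
Telescoping and \eqref{eq.cut} give
\begin{equation}\label{eq.err1}
\int_{\Sigma}\|(F_b-F_b^q)\xi\|\,d\rho \leq m\e.
\end{equation}
Now let $b_j' \in B(H)$ be \emph{arbitrary} contractions and $\|\xi'\|\leq 1$.
The vector $b_j'\tilde{a}_{j+1}\cdots b_k'\tilde{a}_m\xi'$ is a sum of $R_j$ terms $\zeta_{\bi}\otimes y_{\bi}$, where $\zeta_{\bi}$ does not depend on $\sigma$ and $\|\zeta_{\bi}\|\leq 1$.
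Telescoping with the factors $\tilde{a}$ on the right and using \eqref{eq.osc}, we obtain
\begin{equation}\label{eq.err2}
\int_{\Sigma}\|(F_{b'}^q-\tilde{F}_{b'})\xi'\|\,d\rho \leq m\e.
\end{equation}

Take $b' \in \cM^k$, $\xi'$, and $\eta'$ from Lemma \ref{lem.finite}.
Expanding the products shows that $\la\tilde{F}_b(\sigma)\xi,\eta\ra = \la\tilde{F}_{b'}(\sigma)\xi',\eta'\ra$ for every $\sigma$.
Applying \eqref{eq.err1} once and \eqref{eq.err2} twice, we get
\[
\int_{\Sigma}|\la F_b\xi,\eta\ra|\,d\rho \leq \int_{\Sigma}|\la F_{b'}^q\xi',\eta'\ra|\,d\rho+3m\e \leq \|D\|_{\cM}+3m\e.
\]
In the last step, the projections $q_j \in \cM$ are absorbed into $\eta'$ and the $b_j'$.
\end{proof}

\begin{cor}\label{cor.rep}
\leavevmode
\begin{enumerate}
\item Every von Neumann algebra $\cM$ has a faithful normal representation in which each decomposition that converges on $\cM$ converges on $\cZ'$, with $\|D\|_{\cZ'}=\|D\|_{\cM}$.\label{item.goodrep}
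\item If $\cM$ is a factor of type II or III, then $D$ converges on $\cM$ if and only if it converges completely, and $\|D\|_{\cM}=\|D\|_{\cb}$.
\end{enumerate}
\end{cor}
\begin{proof}
For (i), represent the type I summand as in Theorem \ref{thm.vN}\ref{item.typeI} and apply Theorem \ref{thm.transfer} to the complementary summand.
By the Cauchy--Schwarz inequality, the constant $\|D\|$ of a direct sum of two algebras is the larger of the two constants.
For (ii), apply Theorem \ref{thm.transfer} to $\cM\otimes 1 \subseteq B(H\otimes\ell^2)$.
\end{proof}

\section{Multiple operator integrals}

\subsection{Central products}

\begin{lem}[Countable additivity]\label{lem.countadd}
Every central product extends to a measure if the $\Om_j$ are standard Borel spaces or if $\cZ$ is atomic.
Whenever a central product extends to a measure, its $j$th marginal vanishes on $P_j$-null sets.
If $\cZ$ is atomic, then $P$-null sets are centrally null.
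If $\cM$ is a factor, then the two notions of null set coincide.
\end{lem}
\begin{proof}
A central product $\nu$ is nonnegative and countably additive in each variable.
It thus extends to a finitely additive function on the algebra generated by the rectangles, and its marginals are finite measures that vanish on $P_j$-null sets.
If the $\Om_j$ are Polish, then the marginals are inner regular.
Every set in the algebra can then be approximated from within by a finite union of compact rectangles.
By the finite intersection property, $\nu$ is continuous at $\emptyset$, so it extends to a measure.

If $\cZ$ is atomic with minimal projections $z_i$, then $E_j(x) = \sum_i\psi_{j,i}(x)z_i$ for positive normal functionals $\psi_{j,i}$.
Hence $\nu = \sum_i\lambda(z_i)\bigotimes_j(\psi_{j,i}\circ P_j)$, which is a countable sum of measures $\bigotimes_j\mu_{j,\zeta_j}$.
If $\cM$ is a factor, then each of the latter measures is itself a central product.
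\end{proof}

For the rest of this section and in Section \ref{sec.welldef}, we assume that all central products extend to measures.

Let $\lambda$ be a positive normal functional on $\cZ$ with support $s$.
The algebra $\cZ s$ acts as a maximal abelian algebra on the GNS space $L^2(\lambda)$, whose cyclic vector we denote by $\mathbf{1}$.
Let $X_{\lambda}$ be the space of bounded $\cZ$-linear operators $L^2(\lambda) \to H$.
For $v,w \in X_{\lambda}$ and $x \in \cZ'$, we have
\[
xv \in X_{\lambda}, \qquad vw^* \in \cZ', \qquad w^*xv \in \cZ s.
\]
If $\zeta \in H$ satisfies $\|z\zeta\|^2 \leq c\,\lambda(z^*z)$ for some $c$ and all $z \in \cZ$, then $\zeta=v\mathbf{1}$ for some $v \in X_{\lambda}$.
For $\bv,\bw \in X_{\lambda}^m$, put
\[
\nu_{\bv,\bw}(G_1\times\cdots\times G_m) = \lambda\Big(\prod_{j=1}^mw_j^*P_j(G_j)v_j\Big).
\]
Then $\nu_{\bv,\bv}$ is a central product.
By polarization, $\nu_{\bv,\bw}$ is a linear combination of central products and thus extends to a complex measure.

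\begin{lem}[Operators of rank one over the center]\label{lem.rankone}
Let $D$ be a decomposition.
\begin{enumerate}
\item Every central product is a countable sum of measures of the form $\nu_{\bv,\bv}$.\label{item.sum}
\item If $b_j=v_jw_{j+1}^*$ for $1\leq j\leq k$, then $\la F_b(\sigma)v_m\mathbf{1},w_1\mathbf{1}\ra = \int_{\Om}\Pi(\cdot,\sigma)\,d\nu_{\bv,\bw}$ for all $\sigma$.\label{item.formula}
\item If $D$ converges on $\cZ'$ and $\nu$ is a central product, then\label{item.ineq}
\[
\int_{\Sigma}\Big|\int_{\Om}\Pi(\cdot,\sigma)\,d\nu\Big|\,\rho(d\sigma) \leq \|D\|_{\cZ'}\,\nu(\Om).
\]
\end{enumerate}
\end{lem}
\begin{proof}
\ref{item.sum} Write $\lambda\circ E_j = \sum_n\la\,\cdot\,\zeta_{j,n},\zeta_{j,n}\ra$.
Since $\|z\zeta_{j,n}\|^2 \leq \|E_j(1)\|\,\lambda(z^*z)$, we have $\zeta_{j,n}=v_{j,n}\mathbf{1}$ with $v_{j,n} \in X_{\lambda}$.
For $z \in \cZ$ and positive $x \in \cM$,
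\[
\lambda(zE_j(x)) = \lambda(E_j(zx)) = \sum_n\lambda(z\,v_{j,n}^*xv_{j,n}).
\]
Hence $sE_j(x) = \sum_nv_{j,n}^*xv_{j,n}$.
Multiplying these positive series gives the claim on rectangles, and therefore on $\sF$.

\ref{item.formula} If the $\varphi_j(\cdot,\sigma)$ are scalar indicator functions, this is the definition of $\nu_{\bv,\bw}$.
Multilinearity and uniform approximation give it for scalar functions, and hence for finite dimensional $K_j$.
In general, insert finite rank projections increasing to the identity of each $K_j$.
The left side converges by strong convergence of bounded products, and the right side by dominated convergence.

\ref{item.ineq} By \ref{item.sum}, we may take $\nu=\nu_{\bv,\bv}$.
In the polar decomposition $v_j=u_j|v_j|$, we have $u_j \in X_{\lambda}$, $\|u_j\|\leq 1$, and $|v_j| \in \cZ s$.
Put $t=|v_1|\cdots|v_m|\mathbf{1}$ and $b_j'=u_ju_{j+1}^*$.
Collecting the central factors in \ref{item.formula} gives
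\[
\int_{\Om}\Pi(\cdot,\sigma)\,d\nu = \la F_{b'}(\sigma)u_mt,u_1t\ra.
\]
Since $\|b_j'\|\leq 1$ and $\|t\|^2=\nu(\Om)$, the inequality follows.
\end{proof}

\subsection{Well-definition of MOIs}\label{sec.welldef}

\begin{proof}[Proof of Theorem \ref{thm.main}\ref{item.iff}]
The statement does not depend on the representation of $\cM$, so we use the one in Corollary \ref{cor.rep}\ref{item.goodrep}.
We assume that $D$ and $D'$ are localized and put $C=\|D\|_{\cM}=\|D\|_{\cZ'}$.

First, we prove the bound on $\int_{\Sigma}|\Pi|\,d\rho$.
Fix a central product $\nu$ and $n \in \N$.
For measurable $g$ with $|g|\leq 1_{\Sigma_n}$, put $h_g(\om) = \int_{\Sigma}g\,\Pi(\om,\cdot)\,d\rho$.
The restriction of $\nu$ to a rectangle $R=G_1\times\cdots\times G_m$ is again a central product, given by the maps $x\mapsto E_j(P_j(G_j)xP_j(G_j))$.
Lemma \ref{lem.rankone}\ref{item.ineq} and Fubini's theorem therefore give
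\[
\Big|\int_Rh_g\,d\nu\Big| \leq C\,\nu(R).
\]
This inequality extends to finite disjoint unions of rectangles and then, by the monotone class theorem, to all $R \in \sF$.
Thus $|h_g|\leq C$ $\nu$-almost everywhere.

Choose a countably generated $\sigma$-algebra $\sH_0\subseteq\sH$ that contains the sets $\Sigma_n$ and makes each $\varphi_j$ measurable for $\sF_j\otimes\sH_0$.
Let $g$ run through a countable $L^1$-dense subset of the $\sH_0$-measurable functions with $|g|\leq 1_{\Sigma_n}$.
Since $\Pi(\om,\cdot)$ is $\sH_0$-measurable and bounded on $\Sigma_n$, we have $\sup_g|h_g(\om)| = \int_{\Sigma_n}|\Pi(\om,\cdot)|\,d\rho$ for every $\om$.
Letting $n\to\infty$ gives $\int_{\Sigma}|\Pi(\om,\cdot)|\,d\rho\leq C$ for $\nu$-almost every $\om$.

We may now integrate Lemma \ref{lem.rankone}\ref{item.formula} over $\Sigma$ and apply Fubini's theorem to get
\begin{equation}\label{eq.key}
\big\la I_D[v_1w_2^*,\ldots,v_kw_m^*]\,v_m\mathbf{1},w_1\mathbf{1}\big\ra = \int_{\Om}\varphi_D\,d\nu_{\bv,\bw}.
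\end{equation}
The same holds for $D'$.
Put $T=I_D-I_{D'}$ on $(\cZ')^k$.
This map is $\cZ$-linear in each argument.
By Proposition \ref{prop.basic} applied to $\cZ'$, it is also weak$^*$ continuous in each argument.

Suppose that $\varphi_D=\varphi_{D'}$ centrally almost everywhere.
Given $\xi,\eta \in H$, let $\lambda(z)=\la z\xi,\xi\ra+\la z\eta,\eta\ra$.
Then $\xi=v_m\mathbf{1}$ and $\eta=w_1\mathbf{1}$ for some $v_m,w_1 \in X_{\lambda}$.
By \eqref{eq.key}, $\la T[b]\xi,\eta\ra=0$ whenever all $b_j$ belong to the ideal $\operatorname{span}\{vw^* : v,w \in X_{\lambda}\}$ of $\cZ'$.
The weak$^*$ closure of this ideal is $z\cZ'$ for a projection $z \in \cZ$.
Passing to limits one argument at a time, we get $\la T[b]\xi,\eta\ra=0$ for all $b \in (z\cZ')^k$.
Since $(1-z)v_mv_m^*=0$, we have $z\xi=\xi$.
Hence, for every $b \in (\cZ')^k$,
\[
\la T[b]\xi,\eta\ra = \la T[zb_1,\ldots,zb_k]\xi,\eta\ra = 0.
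\]

Conversely, suppose that $T=0$ on $\cM^k$.
For $x_j \in \cM'$ and $b_j \in \cM$, we have
\[
T[x_1b_1,\ldots,x_kb_k] = x_1\cdots x_k\,T[b]=0.
\]
The span of $\cM'\cM$ is a unital $*$-algebra with commutant $\cZ$, so it is weak$^*$ dense in $\cZ'$.
Thus $T=0$ on $(\cZ')^k$.
By \eqref{eq.key} and Lemma \ref{lem.rankone}\ref{item.sum}, the centrally essentially bounded function $\varphi_D-\varphi_{D'}$ has integral zero against every central product.
Restricting a central product $\nu$ to rectangles, we conclude that $\varphi_D=\varphi_{D'}$ $\nu$-almost everywhere.
\end{proof}

\subsection{Necessity of the hypotheses}\label{sec.examples}

\begin{ex}[The complement of the diagonal]
Let $k=1$.
Let $(I,J)$ run through the ordered pairs formed by the two halves of a half-open dyadic subinterval of $[0,1)$.
The squares $I\times J$ partition the complement of the diagonal in $[0,1)^2$.
Let $D$ be the series $\sum_{(I,J)}1_I\otimes 1_J$.
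\begin{enumerate}
\item Suppose that $\cZ$ is not atomic.
It then has a summand $\cZ z$ that is $L^{\infty}$ of an atomless probability space.
Choose $h \in \cZ z$ uniformly distributed on $[0,1)$, and let $P_1=P_2$ be the spectral measure of $h+(1-z)$ on $[0,1]$.
For $b \in \cM$, every term $P_1(I)\,b\,P_2(J)$ is zero, so $D$ converges on $\cM$ and $I_D=0$.
But $\varphi_D=1_{[0,1)}\otimes 1_{[0,1)}$ $P$-almost everywhere, and this elementary tensor gives the map $b\mapsto zb$.
Thus the last assertion of Theorem \ref{thm.main}\ref{item.atomic} holds for all choices of the $P_j$ \emph{only if} $\cZ$ is atomic.
\item Split $[0,1)$ into two sets $\Om_1,\Om_2$ of outer Lebesgue measure one, with their relative Borel structures.
The formula $P_j(G\cap\Om_j)=1_G$ defines projection valued measures in $\cM=L^{\infty}[0,1)$.
Again $D$ converges on $\cM$ and $I_D=0$, but now $\varphi_D=1$ \emph{everywhere} on $\Om_1\times\Om_2$.
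Thus Theorem \ref{thm.main}\ref{item.Borel} fails for general measurable spaces.
The underlying failure of countable additivity is the one found by Birman, Vershik, and Solomyak \cite{BVS}.
\item Let $\cM=B(L^2[0,1))$ and $P_1(G)=P_2(G)=1_G$.
At $b=1$ all terms of the series vanish, although $\varphi_D=1$ $P$-almost everywhere.
So Theorem \ref{thm.main}\ref{item.atomic} has no analog in which convergence is assumed for a single $b$.
\end{enumerate}
\end{ex}

The $\sigma$-finiteness of $\rho$ is needed as well.
For the measures in (iii), the uncountable sum $1=\sum_{x \in [0,1)}1_{\{x\}}\otimes 1$ gives the zero map.

\section{Relation to the Haagerup tensor product}

\subsection{From decompositions to factorizations}\label{sec.nec}

Call a kernel $\Psi \colon X\times Y\to\C$ \textbf{contractive} if $\Psi(x,y)=\la u(x),v(y)\ra$ for some maps $u,v$ into the unit ball of a Hilbert space.
We prove the following lemma in Section \ref{app.sep}.

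\begin{lem}[Automatic separability]\label{lem.sep}
Let $X$ and $Y$ be second countable topological spaces, not necessarily Hausdorff.
Let $u$ and $v$ be arbitrary maps of $X$ and $Y$ into the unit ball of a Hilbert space $L$, each with total range.
Suppose that $\Psi(x,y)=\la u(x),v(y)\ra$ is the pointwise limit of continuous kernels $\Psi_n$, and that
$\sum_{l=1}^N(-1)^l(\Psi_{n_l}-\Psi_{n_{l-1}})$
is contractive whenever $n_0<\cdots<n_N$.
Then $L$ is separable.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm.symbols}\ref{item.nec}]
Assume that $\|D\|_{\cb}\leq 1$ and, using Lemma \ref{lem.local} on $H\otimes\ell^2$, that $D$ is localized.
By Theorem \ref{thm.main} for $B(H)$, we have $\int_{\Sigma}|\Pi|\,d\rho\leq 1$ $P$-almost everywhere.
For $\psi_j \in B(H)_*$, put
\[
\Phi_D(\psi_1,\ldots,\psi_m) = \int_{\Om}\varphi_D\,d\big((\psi_1\circ P_1)\otimes\cdots\otimes(\psi_m\circ P_m)\big).
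\]

\emph{Step 1: A minimal factorization.}
The $n$th amplification of $I_D$ is the MOI for the measures $P_j\otimes 1_n$, so $I_D$ is completely contractive.
Apply Theorem \ref{thm.CS} to its restriction to the compact operators.
After compressing to the essential subspaces of the $\pi_j$, we may assume that $\pi_j(b)=b\otimes 1$ on $H\otimes L_j$.
Put $L_0=L_m=\C$, and define contractive linear maps
\[
\alpha_j \colon B(H)_*\to B(L_j;L_{j-1}), \qquad \alpha_j(\psi)=(\psi\otimes\mathrm{id})(V_j).
\]
Evaluating $I_D$ at rank one operators and using \eqref{eq.key} with $\cZ=\C$, we get
\begin{equation}\label{eq.factor}
\Phi_D(\psi_1,\ldots,\psi_m) = \alpha_1(\psi_1)\cdots\alpha_m(\psi_m)
\end{equation}
for vector functionals, and hence for all $\psi_j$.

For $1\leq j\leq k$, consider the vectors
\[
u_j = \alpha_{j+1}(\psi_{j+1})\cdots\alpha_m(\psi_m) \in L_j, \qquad v_j = \big(\alpha_1(\psi_1)\cdots\alpha_j(\psi_j)\big)^* \in L_j.
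\]
First replace each $L_j$ by the closed span of the vectors $u_j$ and restrict the maps $\alpha_j$.
Then replace it by the closed span of the resulting vectors $v_j$ and compress the maps.
Both operations preserve \eqref{eq.factor} and contractivity.
The second replaces each $u_j$ by its orthogonal projection, because $\alpha_j(\psi)^*$ maps the vectors $v_{j-1}$ to vectors $v_j$.
We may therefore assume that both families are total in $L_j$.

\emph{Step 2: The spaces $L_j$ are separable.}
Fix $j$.
Let $X$ be the set of tuples $x=(\psi_{j+1},\ldots,\psi_m)$ and $Y$ be the set of tuples $y=(\psi_1,\ldots,\psi_j)$, with all $\|\psi_i\|\leq 1$.
Then $\Phi_D(y,x)=\la u_j(x),v_j(y)\ra$.
For measurable $g$ with $|g|\leq 1$, let $gD$ be obtained by multiplying $\varphi_1$ by $g(\sigma)$.
Since $\|gD\|_{\cb}\leq 1$, Step 1 shows that $\Phi_{gD}$ is a contractive kernel on $X\times Y$.
The kernels $\Psi_n(x,y)=\Phi_{1_{\Sigma_n}D}(y,x)$ thus satisfy the last hypothesis of Lemma \ref{lem.sep}, and they converge pointwise to $\Phi_D$.

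Let $f_y(\sigma)$ and $h_x(\sigma)$ be the products of the weak integrals $\int\varphi_i(\cdot,\sigma)\,d(\psi_i\circ P_i)$ over $i\leq j$ and $i>j$, respectively.
By Fubini's theorem,
\[
\Psi_n(x,y) = \int_{\Sigma_n}f_y(\sigma)h_x(\sigma)\,\rho(d\sigma).
\]
With $\sH_0$ as in Section \ref{sec.welldef}, the restrictions of $h_x$ and $f_y^*$ to $\Sigma_n$ lie in the separable space $L^2(\Sigma_n,\sH_0,\rho;K_j)$.
Give $X$ and $Y$ the weakest topologies that make these restrictions continuous for all $n$.
The topologies are second countable, and each $\Psi_n$ is continuous.
By Lemma \ref{lem.sep}, $L_j$ is separable.

\emph{Step 3: Measurable factors.}
For $h \in L_j$ and $h' \in L_{j-1}$, the functional $\psi\mapsto\la\alpha_j(\psi)h,h'\ra$ is an element of $B(H)$ of norm at most $\|h\|\|h'\|$.
Suppose that $h$ is a vector $u_j$ and $h'$ is a vector $v_{j-1}$, where $u_m=v_0=1$.
By \eqref{eq.factor}, this element is then $P_j(f)$, where $f$ is obtained by integrating a bounded representative of $\varphi_D$ in the other variables.
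These vectors are total, and $P_j(L^{\infty}(P_j))$ is norm closed.
So for all $h,h'$ the element is $P_j(f_{h,h'})$, with $\|f_{h,h'}\|_{L^{\infty}(P_j)}\leq\|h\|\|h'\|$.

Choose representatives of $f_{h,h'}$ for $h,h'$ in countable orthonormal bases.
Testing on finite linear combinations with coefficients in $\mathbb{Q}+i\mathbb{Q}$ shows that, outside one $P_j$-null set, they form the matrix of a contraction $A_j(\om_j)$.
Put $A_j=0$ on that set.
Then $\alpha_j(\psi)=\int A_j\,d(\psi\circ P_j)$ weakly.
By \eqref{eq.factor}, the functions $\varphi_D$ and $A_1\cdots A_m$ have the same integral over every rectangle with respect to every $\bigotimes_j\mu_{j,\zeta_j}$.
They are therefore equal $P$-almost everywhere.
\end{proof}

\begin{ex}[The diagonal]\label{ex.diagonal}
Let $H=\ell^2([0,1])$, and let $P_1(G)=P_2(G)$ be multiplication by $1_G$ for Borel sets $G$.
The indicator function of the diagonal is the symbol of a completely contractive Schur multiplier.
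If it equals $A_1(x)A_2(y)$ with bounded $A_1,A_2$, then the vectors $A_2(y)$ are uniformly separated and cannot lie in a separable space.
Hence this symbol has no completely convergent decomposition.
\end{ex}

\subsection{From factorizations to scalar series}\label{sec.series}

Expanding $A_1A_2A_3$ in matrix entries gives a double series that in general converges only conditionally.
Instead, we sort the points of $\Om_2$ by the approximate values of the columns of $A_2$.
Let $(e_r)_{r\geq 1}$ be the standard basis of $\ell^2$.

\begin{prop}[Scalar series in three variables]\label{prop.series}
Let $k=2$, $K_1=K_2=\ell^2$, and $\e>0$.
Let $A_j \colon \Om_j\to B(K_j;K_{j-1})$ be bounded and measurable with $\|A_2\|\leq 1$.
There is a scalar series whose symbol is $A_1A_2A_3$ everywhere and that satisfies
\begin{equation}\label{eq.series}
\sum_{\sigma}|\la F_b(\sigma)\xi,\eta\ra| \leq (1+4\e)\,\|b_1\|\,\|b_2\|\,\|P_1(A_1)^*\eta\|\,\|P_3(A_3)\xi\|.
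\end{equation}
The series does not depend on the $P_j$, so \eqref{eq.series} also holds for the measures $P_j\otimes 1$.
\end{prop}
\begin{proof}
Enumerate a countable dense additive subgroup $\mathcal{Q}$ of $\ell^2$.
For $l\geq 0$ and $y \in \Om_2$, let $S_l(y)e_r$ be the first element of $\mathcal{Q}$ within $\e 2^{-l-r}$ of $A_2(y)e_r$.
This defines a measurable function $S_l \colon \Om_2\to B(\ell^2)$ with $\|S_l-A_2\|\leq\e 2^{-l}$.
Put $T_0=S_0$ and $T_l=S_l-S_{l-1}$ for $l \geq 1$.
Then
\[
A_2=\sum_{l\geq 0}T_l, \qquad \sum_{l\geq 0}\sup_y\|T_l(y)\|\leq 1+4\e, \qquad T_l(y)e_r \in \mathcal{Q}.
\]
For $\sigma=(l,r,q)$ with $q \in \mathcal{Q}$, let $G_{\sigma}=\{y : T_l(y)e_r=q\}$ and
\[
\varphi_1(\cdot,\sigma)=A_1(\cdot)q, \qquad \varphi_2(\cdot,\sigma)=1_{G_{\sigma}}, \qquad \varphi_3(\cdot,\sigma)=\la A_3(\cdot),e_r\ra.
\]
For fixed $l$ and $r$, the sets $G_{\sigma}$ partition $\Om_2$.
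At each point of $\Om$, the series therefore reduces to $\sum_{l,r}(A_1T_le_r)\la A_3,e_r\ra$.
This converges absolutely by the Cauchy--Schwarz inequality, and its sum is $A_1A_2A_3$.

Put $\hat{\xi}=b_2P_3(A_3)\xi=\sum_r\xi_r\otimes e_r$ and $\hat{\eta}=b_1^*P_1(A_1)^*\eta$, both in $H\otimes\ell^2$.
Since $T_le_r=q$ on $G_{\sigma}$,
\[
\la F_b(\sigma)\xi,\eta\ra = \la P_2(G_{\sigma})\xi_r\otimes q,\hat{\eta}\ra = \big\la(P_2(G_{\sigma})\otimes e_re_r^*)\,\hat{\xi},\,P_2(T_l)^*\hat{\eta}\big\ra.
\]
For fixed $l$, the projections $P_2(G_{\sigma})\otimes e_re_r^*$ are mutually orthogonal.
The sum of the absolute values over $r$ and $q$ is thus at most $\|\hat{\xi}\|\,\|P_2(T_l)\|\,\|\hat{\eta}\|$.
Summing over $l$ gives \eqref{eq.series}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.symbols}\ref{item.three} and of the upper bound in \ref{item.rate}]
By Theorem \ref{thm.symbols}\ref{item.nec}, $\|\varphi\|_{\mathrm{h}}\leq\|\varphi\|_{\mathrm{s}}$.
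For the upper bounds, let $\varphi=A_1\cdots A_m$ with $\|A_j\|\leq 1$ and, without loss of generality, $K_1=\cdots=K_k=\ell^2$.

If $k=1$, then take the series $\sum_r(A_1e_r)\la A_2,e_r\ra$.
Here $\la F_b(r)\xi,\eta\ra=\la(1\otimes e_re_r^*)\,bP_2(A_2)\xi,P_1(A_1)^*\eta\ra$, so $\|D\|_{\cb}\leq 1$.
If $k=2$, then use Proposition \ref{prop.series} and let $\e\to 0$.

Now let $k\geq 3$, and identify each $\Om_j$ with $\Z_n$.
Fourier expansion in $\om_3,\ldots,\om_k$ gives
\[
A_3(\om_3)\cdots A_m(\om_m)=\sum_{\chi}\chi_3(\om_3)\cdots\chi_k(\om_k)\,w_{\chi}(\om_m), \qquad \sum_{\chi}\|w_{\chi}(\om_m)\|^2\leq 1,
\]
where $\chi$ runs through the $n^{k-2}$ characters of $\Z_n^{k-2}$.
Apply Proposition \ref{prop.series} to each $A_1A_2w_{\chi}$, insert the factors $\chi_3,\ldots,\chi_k$, and take the union of the resulting series.
For contractions $b_j$, the contraction $b_2P_3(\chi_3)b_3\cdots P_k(\chi_k)b_k$ plays the role of $b_2$ in \eqref{eq.series}.
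For unit vectors $\xi,\eta$, the total is therefore at most
\[
(1+4\e)\sum_{\chi}\|P_m(w_{\chi})\xi\| \leq (1+4\e)\,n^{(k-2)/2},
\]
by \eqref{eq.isom} and the Cauchy--Schwarz inequality.
The same estimate holds on $H\otimes\ell^2$.
\end{proof}

\subsection{Lower bounds}\label{sec.lower}

We need the following standard random matrix estimate, which is proved in Section \ref{app.random}.
Write $|c|$ for the Euclidean norm of $c \in \C^n$.

\begin{lem}\label{lem.random}
For every $n$, there are real orthogonal $n\times n$ matrices $U_1,\ldots,U_n$ such that $\|\sum_ic_iU_i\|\leq 12\,|c|$ for all $c \in \C^n$.
\end{lem}

For $k\geq 2$ and $\bi \in \{1,\ldots,n\}^m$, define
\[
\phi_n(\bi)=\la U_{i_2}\cdots U_{i_k}e_{i_m},e_{i_1}\ra.
\]
This is a product of contractions, so its Haagerup norm is at most $1$.

\begin{prop}[Cost of a scalar decomposition]\label{prop.lower}
Let $\cM$ be a factor and $k\geq 2$.
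For each $j$, let $G_{j,1},\ldots,G_{j,n} \in \sF_j$ be disjoint sets that are not $P_j$-null.
Let $D$ be a scalar decomposition that converges on $\cM$ and satisfies $\varphi_D=\phi_n(\bi)$ $P$-almost everywhere on each $G_{1,i_1}\times\cdots\times G_{m,i_m}$.
Then
\[
\overline{\int_{\Sigma}}\,\prod_{j=1}^m\|a_j\|\,d\rho \geq 12^{1-k}\,n^{(k-1)/2} \quad\text{and}\quad \|D\|_{\cM}\geq 3^{-m/2}\,12^{1-k}\,n^{(k-2)/2}.
\]
\end{prop}
\begin{proof}
By Corollary \ref{cor.rep}\ref{item.goodrep}, we may assume that $\|D\|_{\cM}=\|D\|_{B(H)}$.
Choose unit vectors $\zeta_{j,i} \in P_j(G_{j,i})H$, and define isometries $W_j \colon \C^n\to H$ by $W_je_i=\zeta_{j,i}$.
The matrix $W_j^*a_j(\sigma)W_j$ is diagonal.
Let $f_j(\sigma)=(f_{j,i}(\sigma))_i \in \C^n$ be its diagonal, and put $\Lambda=\int_{\Sigma}\prod_j|f_j|\,d\rho$.

By \eqref{eq.key} with $\cZ=\C$, we have $\phi_n(\bi)=\int_{\Sigma}\prod_jf_{j,i_j}\,d\rho$.
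The $U_i$ are orthogonal, so $\sum_{\bi}\phi_n(\bi)^2=n^k$.
Lemma \ref{lem.random} now gives
\[
n^k = \int_{\Sigma}f_1^{\mathrm{t}}\Big(\sum_if_{2,i}U_i\Big)\cdots\Big(\sum_if_{k,i}U_i\Big)f_m\,d\rho \leq 12^{k-1}\Lambda.
\]
Since $|f_j|\leq\sqrt{n}\,\|a_j\|$, the first inequality follows.

For the second, let $V$ be the unitary Fourier matrix, $u=n^{-1/2}(1,\ldots,1)$, and $R_1,\ldots,R_m$ be diagonal matrices of independent uniform signs $\epsilon_{j,i}$.
Take
\[
b_j=W_jR_jVW_{j+1}^*, \qquad \xi=W_mR_mu, \qquad \eta=W_1u.
\]
Then
\[
\la F_b(\sigma)\xi,\eta\ra=\sum_{\bi}t_{\bi}(\sigma)\,\epsilon_{1,i_1}\cdots\epsilon_{m,i_m}, \qquad |t_{\bi}|=n^{-(k+2)/2}\prod_j|f_{j,i_j}|.
\]
Khintchine's inequality $\mathbb{E}|\sum_ic_i\epsilon_i|\geq 3^{-1/2}|c|$, iterated by means of Minkowski's inequality, gives
\[
\mathbb{E}\,|\la F_b(\sigma)\xi,\eta\ra| \geq 3^{-m/2}\,n^{-(k+2)/2}\prod_j|f_j(\sigma)|.
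\]
Integrating over $\Sigma$, we obtain $\|D\|_{B(H)}\geq 3^{-m/2}n^{-(k+2)/2}\Lambda$, and the second inequality follows.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm.symbols}]
The lower bound in \ref{item.rate} is Proposition \ref{prop.lower} for $\cM=B(H)$ and $\varphi=\phi_n$.

Suppose that each $L^{\infty}(P_j)$ is infinite dimensional.
Then $\Om_j$ contains disjoint non-null sets $G_{j,i}^n$ indexed by $n\geq 1$ and $1\leq i\leq n$.
Let $\varphi$ equal $\phi_n(\bi)$ on $G_{1,i_1}^n\times\cdots\times G_{m,i_m}^n$ for all $n$ and $\bi$, and let it vanish elsewhere.
Placing the factorization of $\phi_n$ in the $n$th summand of $\bigoplus_n\C^n$ shows that $\|\varphi\|_{\mathrm{h}}\leq 1$.

If $k\geq 3$ and a scalar decomposition of $\varphi$ converged on a factor $\cM$, then Proposition \ref{prop.lower} would give $\|D\|_{\cM}=\infty$.
This contradicts Proposition \ref{prop.basic} and proves \ref{item.four}.

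If $k=2$, then $\|\varphi\|_{\mathrm{s}}\leq 1$ by \ref{item.three}.
An integral projective decomposition of $\varphi$ would converge on $B(H)$ and violate the first inequality of Proposition \ref{prop.lower} for large $n$.
This proves \ref{item.larger} for $k=2$.
For $k>2$, regard this function of three variables as a function on $\Om$.
It still satisfies $\|\varphi\|_{\mathrm{s}}\leq 1$.
An integral projective decomposition on $\Om$ would give one in three variables after integrating out $\om_4,\ldots,\om_m$ against probability measures $\mu_{j,\zeta}$.
\end{proof}

\appendix
\section{Proofs of the auxiliary lemmas}

\subsection{Proof of Lemma \ref{lem.sep}}\label{app.sep}

Suppose that $L$ is not separable.
We find an uncountable set on which $\Psi$ is close to a constant plus a multiple of the identity matrix, and we build a dyadic tree in that set.

\emph{Step 1: An almost diagonal submatrix.}
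We choose $(x_{\alpha},y_{\alpha}) \in X\times Y$ recursively for the countable ordinals $\alpha$, writing $u_{\alpha}=u(x_{\alpha})$ and $v_{\alpha}=v(y_{\alpha})$.
Let $Q_{\alpha}$ be the projection onto the closed span of $\{u_{\beta},v_{\beta} : \beta<\alpha\}$.
Its range is separable, so $Q_{\alpha}\neq 1$.
Since $u$ and $v$ have total ranges, we can arrange that
\[
d_{\alpha}=\la(1-Q_{\alpha})u_{\alpha},v_{\alpha}\ra\neq 0.
\]
The countable limit ordinals form a stationary set, and a countable union of nonstationary sets is nonstationary.
So for some $\delta>0$, the set $S$ of countable limit ordinals with $|d_{\alpha}|>\delta$ is stationary.
Fix an integer $N>4/\delta$, and put $\e=(8N2^N)^{-1}$.

For $\alpha \in S$, we have $Q_{\gamma}\to Q_{\alpha}$ strongly as $\gamma\uparrow\alpha$.
Hence there is $\gamma<\alpha$ with
\begin{equation}\label{eq.fodor}
\|(Q_{\alpha}-Q_{\gamma})u_{\alpha}\|<\e \quad\text{and}\quad \|(Q_{\alpha}-Q_{\gamma})v_{\alpha}\|<\e.
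\end{equation}
Fodor's lemma (Theorem 8.7 of \cite{jech}) says that a regressive function on a stationary set is constant on a stationary subset.
Thus a single $\gamma$ works for all $\alpha$ in an uncountable set $J\subseteq S$.
Since the range of $Q_{\gamma}$ is separable, we may shrink $J$, keeping it uncountable, so that each of $Q_{\gamma}u_{\alpha}$, $Q_{\gamma}v_{\alpha}$, and $d_{\alpha}$ varies by less than $\e$ on $J$.
Let $c$ and $d$ be the values of $\la Q_{\gamma}u_{\alpha},Q_{\gamma}v_{\alpha}\ra$ and $d_{\alpha}$ at one point of $J$.

Let $\alpha,\beta \in J$.
If $\beta<\alpha$, then $(1-Q_{\gamma})u_{\beta}$ and $(1-Q_{\gamma})v_{\beta}$ lie in the range of $Q_{\alpha}-Q_{\gamma}$.
By \eqref{eq.fodor}, the number $\la(1-Q_{\gamma})u_{\alpha},v_{\beta}\ra$ thus has modulus less than $\e$ whenever $\alpha\neq\beta$.
It is within $\e^2$ of $d_{\alpha}$ when $\alpha=\beta$.
Therefore,
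\begin{equation}\label{eq.almost}
\big|\Psi(x_{\alpha},y_{\beta})-c-d\,1_{\{\alpha=\beta\}}\big|<4\e \qquad \text{for } \alpha,\beta \in J.
\end{equation}

\emph{Step 2: A dyadic tree.}
Give $J$ the second countable topology induced by $\alpha\mapsto(x_{\alpha},y_{\alpha})$.
After deleting countably many points, we may assume that every nonempty open subset of $J$ is uncountable.
We claim that for every $M\geq 0$ there are $n_0<\cdots<n_M$ and distinct points $\alpha_s \in J$, $s \in \Z_2^M$, such that
\begin{equation}\label{eq.tree}
\big|\Psi_{n_l}(x_{\alpha_s},y_{\alpha_t})-c-d\,1_{\Gamma_l}(s-t)\big|<4\e \qquad\text{for all } s,t \text{ and } 0\leq l\leq M,
\end{equation}
where $\Gamma_l$ is the subgroup of elements whose first $l$ coordinates vanish.

For $M=0$, take any point and a large $n_0$.
To pass from $M$ to $M+1$, replace each $\alpha_s$ by two points $\alpha_{s0},\alpha_{s1}$, choosing all these points to be distinct.
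If they are close enough to $\alpha_s$, then \eqref{eq.tree} persists for $l\leq M$ by continuity.
By \eqref{eq.almost} and pointwise convergence, it also holds for $l=M+1$ when $n_{M+1}$ is large.
This proves the claim.

\emph{Step 3: The contradiction.}
Take $M=N$, and put
\[
B(s,t)=\sum_{l=1}^N(-1)^l(\Psi_{n_l}-\Psi_{n_{l-1}})(x_{\alpha_s},y_{\alpha_t}), \qquad w=\sum_{l=1}^N(-1)^l(1_{\Gamma_l}-1_{\Gamma_{l-1}}).
\]
By \eqref{eq.tree}, $|B(s,t)-d\,w(s-t)|\leq 8N\e=2^{-N}$.
By hypothesis, $B$ is contractive.
The Cauchy--Schwarz inequality and Parseval's identity therefore give
\[
\sum_{\chi}\big|\mathbb{E}_{s,t}\,\chi(s)\chi(t)B(s,t)\big|\leq 1,
\]
where $\chi$ runs through the $2^N$ characters of $\Z_2^N$ and $\mathbb{E}$ is the uniform average.
With $\hat{w}(\chi)=\mathbb{E}\,w\chi$, it follows that $|d|\sum_{\chi}|\hat{w}(\chi)|\leq 2$.

On the other hand, $\widehat{1_{\Gamma_l}}=2^{-l}1_{\Gamma_l^{\perp}}$.
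For $1\leq r\leq N$, each of the $2^{r-1}$ characters in $\Gamma_r^{\perp}\setminus\Gamma_{r-1}^{\perp}$ thus satisfies
\[
|\hat{w}(\chi)|=\Big|(-1)^r2^{-r}-\sum_{l=r+1}^N(-1)^l2^{-l}\Big|\geq 2^{-r}.
\]
Hence $|d|\sum_{\chi}|\hat{w}(\chi)|\geq\delta N/2>2$, a contradiction. \qed

\subsection{Proof of Lemma \ref{lem.random}}\label{app.random}

Let $U_1,\ldots,U_n$ be independent and Haar distributed on the orthogonal group, and put $T(c,x,y)=\sum_ic_i\la U_ix,y\ra$.
Fix unit vectors $c,x,y \in \R^n$.
Each $\la U_ix,y\ra$ is distributed as a coordinate of a uniform point on the sphere.
It is symmetric, and its even moments are at most those of a centered Gaussian of variance $1/n$.
Hence $\mathbb{E}\,e^{\theta T(c,x,y)}\leq e^{\theta^2/(2n)}$ for real $\theta$, and $T(c,x,y)>4$ has probability at most $e^{-8n}$.

The sphere has a $\frac{1}{6}$-net with at most $13^n$ points.
Since $13^3<e^8$, some choice of the $U_i$ satisfies $T\leq 4$ on all triples from the net.
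The norm of the real trilinear form $T$ then satisfies $\|T\|\leq 4+\frac{3}{6}\|T\|$, so $\|T\|\leq 8$.
A real matrix has the same norm on $\R^n$ and $\C^n$.
Splitting $c \in \C^n$ into real and imaginary parts gives $\|\sum_ic_iU_i\|\leq 8\sqrt{2}\,|c|\leq 12\,|c|$. \qed

\end{document}
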